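\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\lat}{\mathcal L}
\newcommand{\latn}{\hat{\mathcal L}}
\newcommand{\cB}{\mathcal B}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\loc}{{\rm loc}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A short proof of the existence of vortex lattices\\
for the ZHK Chern-Simons equations}
\author{Claude}
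\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the static Chern-Simons equations of Zhang, Hansson and Kivelson in a
constant magnetic field. Rajaratnam and Sigal showed that vortex lattices branch
off the normal solution at a critical value of the field. We give a short proof
of their theorem. When the mean density is prescribed and the additive constant
in the scalar potential is left free, the equations become a small perturbation
of a simple eigenvalue problem, and one contraction yields both existence and
uniqueness. We also recover the expansion of the energy and the asymptotic
optimality of the hexagonal lattice.
\end{abstract}

\section{Introduction}

In the model of Zhang, Hansson and Kivelson (ZHK, \cite{ZHK}), a fractional
quantum Hall fluid is described by a complex order parameter $\Psi$ coupled to a
Chern-Simons gauge field. Let $A$ and $A_0$ be the total vector and scalar
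potentials. In a constant external magnetic field $b>0$, with no external
electric field, the static states on $\R^2$ solve
\begin{subequations}\label{ZHK}
\begin{align}
&-\Delta_A\Psi+V'(|\Psi|^2)\Psi-A_0\Psi=0,\label{ZHK1}\\
&\curl^*A_0=\im(\bar\Psi\n_A\Psi),\label{ZHK2}\\
&\curl A=b-\tfrac12|\Psi|^2.\label{ZHK3}
\end{align}
\end{subequations}
Here $\n_A:=\n+iA$, $\Delta_A:=\n_A\cdot\n_A$, $\curl A:=\p_1A_2-\p_2A_1$ and
$\curl^*f:=(\p_2f,-\p_1f)$. As in \cite{RS}, the self-interaction satisfies
\begin{equation}\label{V}
V\in C^2([0,\infty)),\quad V\ge0,\quad \chi:=-V'(0)>0,\quad g:=V''(0)>0.
\end{equation}
The main example is the double well $V(t)=\frac g2(t-\chi/g)^2$. All solutions
below are taken in $H^2_\loc$.

The equations are invariant under translations, rotations and the gauge
transformations $(\Psi,A,A_0)\mapsto(e^{-i\gamma}\Psi,A+\n\gamma,A_0)$. Write
$x^\perp:=(-x_2,x_1)$ and $s\wedge x:=s^\perp\cdot x$. For every $b$ there is the
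\emph{normal} solution
\[
v_*^b:=(0,A^b,0),\qquad A^b(x):=\tfrac b2x^\perp .
\]

Let $\lat\subset\R^2$ be a lattice with cell area $|\lat|$. A triple
$(\Psi,A,A_0)$ is \emph{$\lat$-equivariant} if, for all $s\in\lat$,
\begin{equation}\label{equiv}
\Psi(x+s)=e^{-i\gamma_s(x)}\Psi(x),\quad A(x+s)=A(x)+\n\gamma_s,\quad
A_0(x+s)=A_0(x),
\end{equation}
where $\gamma_s(x)=\frac{\pi}{|\lat|}\,s\wedge x+c_s$ with real constants $c_s$.
(The sign of the phase is dictated by $\n_A=\n+iA$.) The magnetic flux through a
cell is then $2\pi$. We denote the cell average of a periodic function $f$ by
$\lan f\ran$, and lattices of cell area $2\pi$, called \emph{normalized}, by
$\latn$.

Let $D_A:=(\n_A)_1-i(\n_A)_2$. The \emph{Abrikosov function} is
\[
\beta=\beta(\latn):=\lan|\psi_0|^4\ran/\lan|\psi_0|^2\ran^2\ge1,
\]
where $\psi_0\ne0$ solves $D_{A^1}\psi_0=0$ and obeys the first relation in
\eqref{equiv} for $\latn$. By Section \ref{sec:prelim}, these conditions determine
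$|\psi_0|$ up to a constant factor and a translation.

We measure closeness to the normal solution by the condition
\begin{equation}\label{near}
\sup|\Psi|^2+\sup|A_0|\le\delta .
\end{equation}
It puts no restriction on $A$, and it holds for every equivariant triple that is
close enough to $v_*^b$ in $H^2$ of a cell. Our purpose is to give a short proof
of the following theorem of Rajaratnam and Sigal \cite[Theorem 1.1]{RS}.

\begin{theorem}\label{thm:exist}
Assume \eqref{V} and $g\ne1$. For every normalized lattice $\latn$ there are
$\delta,\mu_0>0$ with the following property. Let
\begin{equation}\label{r-choice}
0<\mu:=\frac{\chi-b}{g-1}\le\mu_0,\qquad
r:=\Big(b-\frac{\mu}{2\beta(\latn)}\Big)^{-1/2}.
\end{equation}
Then

(a) \eqref{ZHK} has an $r\latn$-equivariant solution $v^{b,\latn}$ with
$\Psi\not\equiv0$ which satisfies \eqref{near}, and every $r\latn$-equivariant
solution satisfying \eqref{near} is obtained from it by a gauge transformation
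and a translation;

(b) the branch $b\mapsto v^{b,\latn}$ is continuous in $H^2_\loc$ and tends to
$v_*^\chi$ as $b\to\chi$;

(c) if $g>1$, the energy per unit area of $v^{b,\latn}$ is less than that of
$v_*^b$.
\end{theorem}

The energy per unit area of an equivariant solution is
\[
E(\Psi,A):=\lan|\n_A\Psi|^2+V(|\Psi|^2)\ran .
\]
It equals $V(0)$ for $v_*^b$, and we denote its value on $v^{b,\latn}$ by
$E_b(\latn)$. The same argument gives the other two results of \cite{RS}.
Lattices are compared modulo rotations, through the shape parameter
$\tau\in\{\im\tau>0\}/SL(2,\Z)$ for which $\latn$ is similar to $\Z+\tau\Z$.

\begin{theorem}[Optimal lattice]\label{thm:hex}
Let $g>1$ and let $\chi-b>0$ be small. Then $E_b$ attains its minimum over the
normalized lattices to which Theorem \ref{thm:exist} applies, and the minimizers
converge to the hexagonal lattice, $\tau=e^{i\pi/3}$, as $b\to\chi$.
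\end{theorem}

Let $\omega(t):=\max_{[0,t]}|V''-g|$, so that $\omega(t)\to0$ as $t\to0$.

\begin{theorem}[Energy expansion]\label{thm:energy}
In the setting of Theorem \ref{thm:exist},
\begin{equation}\label{E-asymp}
E_b(\latn)=V(0)-\frac{g-1}{2\beta(\latn)}\,\mu^2
+O\big(\mu^3+\mu^2\omega(C\mu)\big),
\end{equation}
locally uniformly in $\latn$. The remainder is always $o(\mu^2)$, and it is
$O(\mu^3)$ if $\omega(t)=O(t)$, for instance if $V\in C^3$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:exist}(c)]
For $g>1$ the coefficient of $\mu^2$ in \eqref{E-asymp} is negative, so it is
enough to decrease $\mu_0$.
\end{proof}

\paragraph{Related results.}
Vortex lattices were discovered by Abrikosov \cite{Abr} in the Ginzburg-Landau
theory; for rigorous treatments see \cite{Od,Tak,TS,CSS}. Periodic solutions of
the self-dual Jackiw-Pi model were found in \cite{Ol,ACSvH}. The only earlier
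proof of Theorem \ref{thm:exist} known to us is that of \cite{RS}. It applies a
Lyapunov-Schmidt reduction to a system for four unknowns, solves two coupled
bifurcation equations, expands the branch to the next order in its amplitude, and
inverts the relation between the amplitude and $b$.

We start instead from the fact that the size of the lattice fixes the mean density
$m=\lan|\Psi|^2\ran$, while $\lan A_0\ran$ enters \eqref{ZHK} only as an
eigenvalue. (Its role as a chemical potential is noted in \cite[Remark 6]{RS}.)
For given $m$, what remains is the textbook perturbation argument for a simple
eigenvalue. The solvability condition is a formula for that eigenvalue, the size
$r$ is explicit, and estimates of order $m$ suffice for all three theorems.

Several ingredients are borrowed, and we reprove them. The gauge in Lemma
\ref{lem:gauge} comes from \cite{Od,Tak,TS}. Eliminating the potentials in favour
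of $\Psi$ is customary; see \cite{TS} and, for Chern-Simons equations in the
plane, \cite{BBS,BHS}. The use of parity to make the mean current vanish is taken
from \cite{CSS}. The identity \eqref{bog} is of Bogomolny type \cite{Bog,JP} and
is also used in \cite{RS}. Apart from standard analysis, the only result we quote
is Montgomery's theorem \cite{Mon}, which is needed for Theorem \ref{thm:hex}
alone.

\paragraph{Remarks.}
1) Uniqueness has to be understood modulo translations as well as gauge, since
$|\Psi|$ is not constant and \eqref{near} is translation invariant. In the gauge
of Lemma \ref{lem:gauge} the solution is unique up to a constant phase. No parity
is assumed of the competing solutions.

2) Theorem \ref{thm:family} describes the solutions near the normal one for
\emph{all} admissible sizes $r$. The size \eqref{r-choice} makes the energy
stationary to leading order (minimal if $g>1$), and agrees to that order with the
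size obtained in \cite[Section 7]{RS}. Prescribing $\lan A_0\ran$ instead of $r$
selects a curve in the same family; see Appendix \ref{sec:mean}.

3) In \cite{RS} the remainder in \eqref{E-asymp} is given as $O(\mu^3)$. This
needs slightly more than $V\in C^2$: by \eqref{bog}, adding $t^{5/2}$ to the
double well contributes a term of exact order $\mu^{5/2}$.

\medskip
Sections \ref{sec:prelim} and \ref{sec:reduction} turn \eqref{ZHK} into an
eigenvalue problem, which is solved in Section \ref{sec:exist}. This gives Theorem
\ref{thm:exist}(a,b). Theorems \ref{thm:energy} and \ref{thm:hex} are proved in
Sections \ref{sec:energy} and \ref{sec:hex}. Appendix \ref{sec:landau} contains
the classical facts on Landau levels. Appendix \ref{sec:mean} is not used in the
proofs.

\section{Rescaling, choice of gauge, linear problem}\label{sec:prelim}

After a rotation, $\latn$ has a basis
\[
s_1=(\ell,0),\qquad s_2=(p,q),\qquad q=2\pi/\ell,\quad |p|\le\ell/2,
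\]
where $\ell$ is the length of a shortest nonzero vector. From $\ell\le|s_2|$ we get
$\ell<3$. All constants below, including $\delta$ and $\mu_0$, depend only on $V$
and on a positive lower bound for $\ell$. Sobolev norms are taken over the cell
spanned by $s_1,s_2$.

For an $r\latn$-equivariant solution, the average of \eqref{ZHK3} reads
\begin{equation}\label{r-m}
r^{-2}=b-\tfrac12m,\qquad m=\lan|\Psi|^2\ran .
\end{equation}
We take $b$ and $m>0$ as parameters, define $r$ by \eqref{r-m}, put $\eps:=mr^2$
and write
\begin{equation}\label{resc}
\Psi(x)=\sqrt m\,\psi(x/r),\qquad A(x)=r^{-1}a(x/r),\qquad A_0(x)=r^{-2}a_0(x/r).
\end{equation}
The problem is now to find an $\latn$-equivariant triple $(\psi,a,a_0)$ with
$\lan|\psi|^2\ran=1$ and
\begin{subequations}\label{R}
\begin{align}
&-\Delta_a\psi+r^2V'(m|\psi|^2)\psi-a_0\psi=0,\label{R1}\\
&\curl^*a_0=\eps\im(\bar\psi\n_a\psi),\label{R2}\\
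&\curl a=1+\tfrac\eps2(1-|\psi|^2).\label{R3}
\end{align}
\end{subequations}

Let $a_*:=A^1$. The magnetic translations
$(T_y\psi)(x):=e^{\frac i2y\wedge x}\psi(x+y)$ commute with $\n_{a_*}$ and satisfy
\begin{equation}\label{T}
T_sT_y=e^{\frac i2y\wedge s}\,T_{s+y}=e^{iy\wedge s}\,T_yT_s .
\end{equation}
Thus equivariance means that $a-a_*$ and $a_0$ are periodic and that
$T_{s_j}\psi=e^{-ic_j}\psi$, $j=1,2$, for some real $c_1,c_2$.

Let $G$ be the inverse of $-\Delta$ on periodic functions of mean zero, with
$G1:=0$. We have $\curl\curl^*=-\Delta$, and Fourier series show that every
periodic vector field $F\in H^1_\loc$ satisfies
\begin{equation}\label{hodge}
F=\lan F\ran+\curl^*G\curl F-\n G\divv F .
\end{equation}

\begin{lemma}\label{lem:gauge}
A gauge transformation and a translation bring any $\latn$-equivariant triple to a
form in which
\begin{equation}\label{gauge}
T_{s_1}\psi=T_{s_2}\psi=\psi,\qquad a=a_*+\alpha,\quad \divv\alpha=0,\quad
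\lan\alpha\ran=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha:=a-a_*$. By \eqref{hodge}, the gauge transformation with
$\gamma=G\divv\alpha-\lan\alpha\ran\cdot x$ gives the last two conditions. It
preserves equivariance, with new constants $c_j$. Choose $y$ with
$y\wedge s_j=c_j$ for $j=1,2$, and pass to
$(T_y\psi,\,a_*+\alpha(\cdot+y),\,a_0(\cdot+y))$. This is a translation followed
by a gauge transformation, and $T_{s_j}T_y\psi=T_y\psi$ by \eqref{T}.
\end{proof}

Let $Y:=\{\psi\in L^2_\loc:T_{s_1}\psi=T_{s_2}\psi=\psi\}$, with inner product
$\lan\psi,\psi'\ran:=\lan\bar\psi\psi'\ran$ and norm $\|\cdot\|$. By elliptic
regularity, $H:=-\Delta_{a_*}$ is self-adjoint on $X:=Y\cap H^2_\loc$, and
$\|\psi\|_X:=\|H\psi\|$ is equivalent to the $H^2$ norm. The reflection
$\psi(x)\mapsto\psi(-x)$ intertwines $T_s$ and $T_{-s}=T_s^{-1}$, so it preserves
$Y$, and it commutes with $H$. The next lemma is classical and is proved in
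Appendix \ref{sec:landau}.

\begin{lemma}\label{lem:landau}
The spectrum of $H$ consists of the simple eigenvalues $1,3,5,\dots$. The ground
state $\psi_0$, normalized by $\|\psi_0\|=1$, is even and spans the kernel of
$D_{a_*}$.
\end{lemma}

Consequently the operator $R$, equal to $(H-1)^{-1}$ on $\psi_0^\perp$ and to $0$
on $\psi_0$, maps $Y$ to $X$ with norm at most $3/2$ and preserves evenness.

\section{Reduction to an eigenvalue problem}\label{sec:reduction}

Equations \eqref{R2} and \eqref{R3} express the potentials through $\psi$, up to
a constant in $a_0$. For $\psi\in X$ define, in this order,
\begin{equation}\label{fields}
\alpha:=-\tfrac\eps2\curl^*G|\psi|^2,\qquad
J:=\im(\bar\psi\n_{a_*+\alpha}\psi),\qquad \phi:=\eps\,G\curl J,
\end{equation}
\[
N(\psi):=-2i\alpha\cdot\n_{a_*}\psi
+\Big(|\alpha|^2+r^2\big(V'(m|\psi|^2)+\chi\big)-\phi\Big)\psi .
\]
In two dimensions $H^2$ is an algebra contained in $L^\infty$, and
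$H^2\cdot H^1\subset H^1$. Hence $\alpha,\phi\in H^2$, $J\in H^1$ and
$N(\psi)\in Y$. For $\nu\in\C$ put
\begin{equation}\label{pot}
a=a_*+\alpha,\qquad a_0=\phi+\nu+1-r^2\chi .
\end{equation}
Since $\divv\alpha=0$, equation \eqref{R1} and the normalization become
\begin{equation}\label{EV}
(H-1)\psi+N(\psi)=\nu\psi,\qquad\|\psi\|=1 .
\end{equation}

\begin{proposition}\label{prop:red}
(i) Every equivariant solution of \eqref{R} in the gauge \eqref{gauge} is given by
\eqref{fields}--\eqref{pot} for a solution $(\psi,\nu)$ of \eqref{EV}.

(ii) If $(\psi,\nu)\in X\times\C$ solves \eqref{EV} and $\psi$ is even, then $\nu$
is real and \eqref{fields}--\eqref{pot} define an equivariant $H^2_\loc$ solution
of \eqref{R}.
\end{proposition}

\begin{proof}
(i) By \eqref{hodge} and \eqref{R3}, $a-a_*$ is the field $\alpha$ of
\eqref{fields}. The curl of \eqref{R2} is $-\Delta a_0=\eps\curl J$, so $a_0-\phi$
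is constant.

(ii) Equations \eqref{R1} and \eqref{R3} hold by construction. From \eqref{R1},
\[
\divv J=\im(\bar\psi\Delta_a\psi)=-(\im\nu)|\psi|^2 .
\]
Averaging gives $\im\nu=0$, and therefore $\divv J=0$. As $\psi$ is even, $\alpha$
and $J$ are odd, so $\lan J\ran=0$. Now \eqref{hodge} gives $\eps J=\curl^*\phi$,
which is \eqref{R2}.
\end{proof}

\section{Existence and uniqueness}\label{sec:exist}

The next theorem holds for every $g$, including $g=1$.

\begin{theorem}\label{thm:family}
For every sufficiently small $\delta>0$ there is $\eta>0$ such that the following
holds. Let $m>0$, $m+|b-\chi|\le\eta$ and $r=(b-m/2)^{-1/2}$. Then \eqref{ZHK} has
an $r\latn$-equivariant solution $v_{b,m}$ satisfying \eqref{near}, unique up to
gauge transformations and translations. In $H^2$, its rescaled fields are $C^1$
functions of $(b,m)$, up to $m=0$, and
\begin{equation}\label{expans}
\psi=\psi_0+O(m),\qquad a=a_*+O(m),\qquad a_0=r^2(b-\chi)+O(m).
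\end{equation}
\end{theorem}

\begin{proof}
We take $\eta\le\delta\le\min(1,\chi/2)$, so that $r$ and $1/r$ are bounded and
$\eps\le Cm$.

\emph{Existence.} By \eqref{fields}, $\alpha/\eps$ and $\phi/\eps$ are finite sums
of bounded real-multilinear maps from $X$ to $H^2$, with coefficients polynomial
in $\eps$. For bounded $t$, the function $V'(mt)+\chi$ and its $t$-derivative are
$O(m)$. Hence $N$ is a $C^1$ function of $(\psi,b,m)$ with values in $Y$, and
\begin{equation}\label{N-est}
\|N(\psi)\|+\|dN(\psi)\|_{X\to Y}\le Cm\qquad\text{for }\|\psi\|_X\le2 .
\end{equation}
Let $\cB:=\{w\in X:\ w\perp\psi_0,\ \|w\|_X\le\frac12\}$, and for $w\in\cB$ let
\[
\psi_w:=\sqrt{1-\|w\|^2}\,\psi_0+w .
\]
Then $\|\psi_w\|=1$ and $\|\psi_w\|_X\le2$. Splitting \eqref{EV} along $\psi_0$ and
$\psi_0^\perp$, we see that $(\psi_w,\nu)$ solves it if and only if
\begin{equation}\label{FP}
\nu=\nu(w):=\frac{\lan\psi_0,N(\psi_w)\ran}{\sqrt{1-\|w\|^2}},\qquad
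w=\Phi(w):=R\big(\nu(w)w-N(\psi_w)\big).
\end{equation}
By \eqref{N-est}, $\nu(w)$, $\Phi(w)$ and $d\Phi(w)$ are $O(m)$ on the closed convex
set $\cB$. For small $\eta$, therefore, $\Phi$ is a contraction of $\cB$. Its
unique fixed point $w$ is a $C^1$ function of $(b,m)$, and $\|w\|_X+|\nu|\le Cm$.

If $\psi$ is even, then $\alpha$ and $J$ are odd, so $\phi$ and $N(\psi)$ are even.
Thus $\Phi$ preserves evenness, and $w=\lim_k\Phi^k(0)$ is even. Proposition
\ref{prop:red}(ii) now provides the solution $v_{b,m}$. The estimates
\eqref{expans} follow from \eqref{pot} and $1-r^2\chi=r^2(b-\chi-m/2)$. They give
$\sup|\Psi|^2+\sup|A_0|\le C\eta$, and so \eqref{near} holds for small $\eta$.

\emph{Uniqueness.} Take any $r\latn$-equivariant solution satisfying \eqref{near}.
By \eqref{r-m} its mean density is $m$. Rescale it, put it in the gauge
\eqref{gauge}, and multiply $\psi$ by a constant phase so that
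$\lan\psi_0,\psi\ran\ge0$. Let $w:=\psi-\lan\psi_0,\psi\ran\psi_0$. It suffices to
show that $w\in\cB$. Indeed, then $\psi=\psi_w$, and by Proposition
\ref{prop:red}(i) $w$ is the fixed point in \eqref{FP}, which determines $\nu$,
$a$ and $a_0$.

Write \eqref{R1} as
\[
(H-1)\psi=2i\alpha\cdot\n_{a_*}\psi-|\alpha|^2\psi+U\psi,\qquad
U:=a_0-1-r^2V'(m|\psi|^2).
\]
In the original variables, $r^{-2}U=A_0-(b-\chi)+\frac m2-(V'(|\Psi|^2)+\chi)$, so
$\sup|U|\le C\delta$. By \eqref{fields},
\[
\|\alpha\|_{L^4}\le C\|\alpha\|_{H^1}\le C\eps\sup|\psi|^2=Cr^2\sup|\Psi|^2
\le C\delta .
\]
Since $\|\n_{a_*}\psi\|_{L^4}+\|\psi\|_{L^\infty}\le C\|\psi\|_X$ and
$w=R(H-1)\psi$, H\"older's inequality yields
\[
\|w\|_X\le C\delta\|\psi\|_X\le C\delta(1+\|w\|_X).
\]
For small $\delta$ this implies $\|w\|_X\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}(a,b)]
Let $\mu_0\le\eta/(1+|g-1|)$ and $m:=\mu/\beta$. Then $m+|b-\chi|\le\eta$, and
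\eqref{r-m} gives the size \eqref{r-choice}. Set $v^{b,\latn}:=v_{b,m}$. Part (a)
is Theorem \ref{thm:family}, with $\Psi\not\equiv0$ because $m>0$. The rescaled
fields and $r$ are continuous in $b$, and $m\to0$, $r^{-2}\to\chi$ as $b\to\chi$.
So (b) follows from \eqref{resc} and \eqref{expans}.
\end{proof}

\section{Expansion of the energy. Proof of Theorem \ref{thm:energy}}
\label{sec:energy}

From $[(\n_A)_1,(\n_A)_2]=i\curl A$ we get $-\Delta_A=D_A^*D_A+\curl A$. Together
with \eqref{ZHK3}, this shows that every equivariant solution with mean density
$m$ satisfies
\begin{equation}\label{bog}
E=V(0)+(b-\chi)m+\lan|D_A\Psi|^2\ran+\lan W(|\Psi|^2)\ran,
\end{equation}
where $W(t):=V(t)-V(0)+\chi t-\frac12t^2$. By Taylor's formula,
\begin{equation}\label{W}
\big|W(t)-\tfrac12(g-1)t^2\big|\le\tfrac12t^2\omega(t).
\end{equation}
For the solution $v_{b,m}$, the equation $D_{a_*}\psi_0=0$ and \eqref{expans} give
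$\|D_a\psi\|=O(m)$. Hence
\[
\lan|D_A\Psi|^2\ran=mr^{-2}\|D_a\psi\|^2=O(m^3),\quad
\lan|\Psi|^4\ran=\beta m^2+O(m^3),\quad \sup|\Psi|^2\le Cm .
\]
Inserting these in \eqref{bog}, we obtain
\begin{equation}\label{E-m}
E(v_{b,m})=V(0)+(b-\chi)m+\tfrac12(g-1)\beta m^2+O\big(m^3+m^2\omega(Cm)\big).
\end{equation}
Since $b-\chi=-(g-1)\mu$, the quadratic polynomial in $m$ on the right has its
critical point at $m=\mu/\beta$, which is the value chosen above. At this point
\eqref{E-m} is \eqref{E-asymp}. \qed

\section{Minimization over lattices}\label{sec:hex}

We use the well-known formula (see \cite{ABN}, or Appendix \ref{sec:landau})
\begin{equation}\label{theta}
\beta(\latn)=\sum_{s\in\latn}e^{-|s|^2/2}
\end{equation}
and Montgomery's theorem \cite[Theorem 1]{Mon}: \emph{for each $t>0$, the
hexagonal lattice is, up to rotation, the unique minimizer of
$\sum_{s\in\lat}e^{-t|s|^2}$ among planar lattices of a given cell area.} For
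$g>1$, \eqref{W} shows that $W\ge0$ near $0$. We agree to choose $\delta$ in
Theorem \ref{thm:exist} so small that $W\ge0$ on $[0,\delta]$.

\begin{proof}[Proof of Theorem \ref{thm:hex}]
Let $\latn_h$ be the hexagonal lattice, $\beta_h:=\beta(\latn_h)$ and
$K:=\{\latn:\beta(\latn)\le3\beta_h\}$. By \eqref{theta}, $\beta$ is continuous and
$\beta\ge\sum_{n\in\Z}e^{-n^2\ell^2/2}$, which tends to infinity as $\ell\to0$. So
$\ell$ is bounded below on $K$, the set $K$ is compact modulo rotations, and all
our constants are uniform on it.

For $\latn\notin K$, we drop the last two terms of \eqref{bog}, which are
nonnegative. With \eqref{E-asymp} for $\latn_h$, this gives, for small $\mu$,
\[
E_b(\latn)\ge V(0)-\frac{g-1}{\beta(\latn)}\mu^2
\ge V(0)-\frac{g-1}{3\beta_h}\mu^2>E_b(\latn_h).
\]
It is therefore enough to minimize over $K$.

The function $E_b$ is continuous on $K$. Indeed, if $\latn_k\to\latn$, the solutions
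$v^{b,\latn_k}$ are bounded in $H^2_\loc$. Any subsequence has a further one which
converges, locally uniformly and in $H^1_\loc$, to an $r\latn$-equivariant
$H^2_\loc$ solution satisfying \eqref{near}. By uniqueness, the limit has energy
$E_b(\latn)$. Hence the minimum is attained.

Finally, by \eqref{E-asymp}, $\mu^{-2}(E_b-V(0))\to-(g-1)/(2\beta)$ uniformly on
$K$ as $b\to\chi$. The limit is continuous, and by Montgomery's theorem its only
minimizer is $\latn_h$. As $K$ is compact, the minimizers of $E_b$ converge to
$\latn_h$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:landau} and of \eqref{theta}}\label{sec:landau}

Put $u:=e^{ix_1x_2/2}\psi$. The conditions defining $Y$ become
\[
u(x+s_1)=u(x),\qquad u(x+s_2)=e^{iq(x_1+p/2)}u(x).
\]
The first gives a Fourier series $u=\sum_nf_n(x_2)e^{inqx_1}$. The second then says
that $f_n(t)=e^{-i(n-1/2)pq}f_{n-1}(t-q)$. Thus $Y$ consists of the functions
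\begin{equation}\label{zak}
\psi(x)=e^{-ix_1x_2/2}\sum_{n\in\Z}e^{inqx_1-in^2pq/2}f(x_2-nq),\qquad f\in L^2(\R).
\end{equation}
Integrating over the cell $[0,\ell]\times[0,q]$, we find
$\|\psi\|^2=q^{-1}\int_\R|f|^2$. The two components of $\n_{a_*}$ act on $f(t)$ as
$-it$ and $\p_t$. So $H$ becomes the harmonic oscillator $-\p_t^2+t^2$, with simple
eigenvalues $1,3,5,\dots$, and $D_{a_*}$ becomes $-i(\p_t+t)$. The ground state of
the former and the kernel of the latter are both given by $f=ce^{-t^2/2}$.
Replacing $n$ by $-n$ in \eqref{zak} shows that $\psi_0$ is even. This proves the
lemma.

Next, let $k$ belong to the dual lattice, so that $k_1\in q\Z$ and
$k\cdot s_2\in2\pi\Z$. Insert \eqref{zak}, integrate in $x_1$, and substitute
$t=x_2-nq$ in the $n$-th term. The result is
\[
\big|\lan|\psi_0|^2e^{-ik\cdot x}\ran\big|
=\frac1q\Big|\int_\R f(t-k_1)\overline{f(t)}\,e^{-ik_2t}\,dt\Big|=e^{-|k|^2/4}.
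\]
Since $|\latn|=2\pi$, the dual lattice is $\latn$ rotated by a right angle, and
Parseval's identity gives \eqref{theta}.

\section{The mean of the scalar potential}\label{sec:mean}

Here we show how to select the size of the lattice by a condition on
$\lan A_0\ran$.

\begin{proposition}
Let $\kappa\in\R$ and $\sigma:=(g-1)\beta+\frac12-\kappa\ne0$. If
$(\chi-b)/\sigma$ is positive and small, there is exactly one small $m>0$ for which
$v_{b,m}$ satisfies $\lan A_0\ran=\kappa\lan|\Psi|^2\ran$. Moreover,
$m=(1+o(1))(\chi-b)/\sigma$ as $b\to\chi$.
\end{proposition}

\begin{proof}
The real and imaginary parts of $\bar\psi_0D_{a_*}\psi_0=0$ give the familiar
identity $J_0:=\im(\bar\psi_0\n_{a_*}\psi_0)=\frac12\curl^*|\psi_0|^2$ (cf.\
\cite{TS}). For the fields \eqref{fields} built from $\psi_0$, it implies
\[
\phi=\tfrac\eps2(|\psi_0|^2-1)+O(m^2),\qquad
2\lan\alpha\cdot J_0\ran=\lan|\psi_0|^2\curl\alpha\ran=\tfrac\eps2(1-\beta).
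\]
By \eqref{FP}, \eqref{N-est} and the reality of $\nu$,
\begin{align*}
\nu&=\re\lan\psi_0,N(\psi_0)\ran+O(m^2)\\
&=2\lan\alpha\cdot J_0\ran+\eps g\beta-\lan\phi|\psi_0|^2\ran+o(m)
=\eps\big(1+(g-1)\beta\big)+o(m).
\end{align*}
Since $\lan A_0\ran=r^{-2}(1+\nu)-\chi$, the $C^1$ function
$h(b,m):=\lan A_0\ran-\kappa m$ equals $b-\chi+\sigma m+o(m)$. Near $(\chi,0)$,
therefore, $\p_mh$ is close to $\sigma$, while $h(b,0)=b-\chi$. The claim follows.
\end{proof}

The value $\kappa=\frac12$ corresponds to the relation
$A_0\approx\frac12|\Psi|^2$ used in \cite[Section 7]{RS}. It gives the range of $b$
in Theorem \ref{thm:exist} and $m=(1+o(1))\mu/\beta$. By Theorem \ref{thm:family}
and \eqref{E-m}, statements (a)--(c) hold for this choice of $m$ too. For $g>1$
they also hold with $\kappa=0$, the normalization in the function spaces of
\cite[Section 3]{RS}. In that case \eqref{E-m} gives
$E=V(0)-\frac12((g-1)\beta+1)m^2+o(m^2)$.

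\begin{thebibliography}{ACSvH}

\bibitem[Abr]{Abr} A.~A. Abrikosov, On the magnetic properties of superconductors
of the second group, \emph{Sov. Phys. JETP} 5 (1957), 1174--1182.

\bibitem[ABN]{ABN} A. Aftalion, X. Blanc and F. Nier, Lowest Landau level
functional and Bargmann spaces for Bose-Einstein condensates,
\emph{J. Funct. Anal.} 241 (2006), 661--702.

\bibitem[ACSvH]{ACSvH} N. Akerblom, G. Cornelissen, G. Stavenga and J.~W. van
Holten, Nonrelativistic Chern-Simons vortices on the torus,
\emph{J. Math. Phys.} 52 (2011), no.~7.

\bibitem[BBS]{BBS} L. Berg\'e, A. de Bouard and J.-C. Saut, Blowing up
time-dependent solutions of the planar, Chern-Simons gauged nonlinear
Schr\"odinger equation, \emph{Nonlinearity} 8 (1995), 235--253.

\bibitem[Bog]{Bog} E.~B. Bogomolny, The stability of classical solutions,
\emph{Sov. J. Nucl. Phys.} 24 (1976), 449--454.

\bibitem[BHS]{BHS} J. Byeon, H. Huh and J. Seok, Standing waves of nonlinear
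Schr\"odinger equations with the gauge field, \emph{J. Funct. Anal.} 263 (2012),
1575--1608.

\bibitem[CSS]{CSS} I. Chenn, P. Smyrnelis and I.~M. Sigal, On Abrikosov lattice
solutions of the Ginzburg-Landau equations, \emph{Math. Phys. Anal. Geom.} 21
(2018), 7; arXiv:1701.06076.

\bibitem[JP]{JP} R. Jackiw and S.-Y. Pi, Soliton solutions to the gauged nonlinear
Schr\"odinger equation on the plane, \emph{Phys. Rev. Lett.} 64 (1990), 2969--2972.

\bibitem[Mon]{Mon} H.~L. Montgomery, Minimal theta functions,
\emph{Glasgow Math. J.} 30 (1988), 75--85.

\bibitem[Od]{Od} F. Odeh, Existence and bifurcation theorems for the
Ginzburg-Landau equations, \emph{J. Math. Phys.} 8 (1967), 2351--2356.

\bibitem[Ol]{Ol} P. Olesen, Soliton condensation in some self-dual Chern-Simons
theories, \emph{Phys. Lett. B} 265 (1991), 361; erratum, 267 (1991), 541.

\bibitem[RS]{RS} K. Rajaratnam and I.~M. Sigal, Vortex lattice solutions of the ZHK
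Chern-Simons equations, \emph{Nonlinearity} 33 (2020), 5246--5271. Our references
and comparisons are to the version arXiv:1910.09689 of October 2019.

\bibitem[Tak]{Tak} P. Tak\'a\v c, Bifurcations and vortex formation in the
Ginzburg-Landau equations, \emph{Z. Angew. Math. Mech.} 81 (2001), 523--539.

\bibitem[TS]{TS} T. Tzaneteas and I.~M. Sigal, On Abrikosov lattice solutions of
the Ginzburg-Landau equations, \emph{Math. Model. Nat. Phenom.} 8 (2013), no.~5,
190--205; arXiv:1112.1897.

\bibitem[ZHK]{ZHK} S.~C. Zhang, T.~H. Hansson and S. Kivelson,
Effective-field-theory model for the fractional quantum Hall effect,
\emph{Phys. Rev. Lett.} 62 (1989), 82--85.

\end{thebibliography}
\end{document}
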